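\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\O{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem*{FV}{\indent\sc Theorem of Faltings--Vojta}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{\uppercase{Integers omitted by rational functions on semiabelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the {\it values of a rational function on a finitely
generated subgroup of a semiabelian variety} over a number field. Corvaja and
Zannier proved that {\it a finite union of such value sets omits infinitely many
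rational integers}.

We give a simpler proof. Like theirs, it applies the theorem of Faltings and
Vojta, but the subsequent study of algebraic subgroups is replaced by a single
$p$-adic limit.

Weak approximation for the omitted values follows at once. We also show that
the theorem implies a much stronger form of itself: {\it only
$O_\epsilon(B^\epsilon)$ integers in $[-B,B]$ are attained}.
\end{abstract}

\section{Introduction}

Let $k$ be a number field and let $X/k$ be a semiabelian variety, that is, an
extension of an abelian variety by a torus, not necessarily split. Given a
rational map $f:X\to\P_1$ over $k$ and a finitely generated subgroup
$\Gamma\subset X(k)$, we are interested in the {\it points of $\P_1(k)$ which
$f$ does not attain on $\Gamma$}. The basic case is that of an abelian variety,
with $\Gamma=X(k)$.

\smallskip

{\tt Convention}. As in \cite{CZ}, the set $f(\Gamma)$ consists of the values
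of $f$ at those points of $\Gamma$ where it is defined. The group law of $X$ is
written additively.

\subsection{Main results}

Our first purpose is a short proof of the main theorem of {\sc Corvaja} and
{\sc Zannier} \cite[Thm.~1.1]{CZ}.

\begin{theorem}\label{T.main}
Let $X_1,\ldots,X_m$ be semiabelian varieties over $k$. For each $i$, let
$\Gamma_i\subset X_i(k)$ be a finitely generated subgroup and let
$f_i:X_i\to\P_1$ be a rational map over $k$. Then infinitely many rational
integers lie outside
$$
\mathcal V:=f_1(\Gamma_1)\cup\cdots\cup f_m(\Gamma_m).
$$
Consequently $\P_1(k)-\mathcal V$ is Zariski-dense.
\end{theorem}

We obtain it from the following more precise statement. For $q$ a large prime
number this is the first assertion of \cite[Thm.~1.2]{CZ}.

\begin{theorem}\label{T.powers}
Given $X$ and $\Gamma$, there is a finite set $S$ of places of $k$, containing
the archimedean ones, with the following property. If $q\in k^*$ is not an
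$S$-unit and $f:X\to\P_1$ is any rational map over $k$, then $q^n\in f(\Gamma)$
for only finitely many $n\in\Z$.
\end{theorem}

The restriction on $q$ cannot be removed, as one sees by taking $X=\Gm$,
$f(u)=u$ and $\Gamma$ a group of $S$-units.

\medskip

{\tt Weak approximation}. Since $S$ does not depend on $f$, we may translate
$f$ by any constant. This recovers \cite[Thms.~1.10 and 4.1]{CZ}.

\begin{corollary}\label{C.approx}
The set $\P_1(k)-\mathcal V$ is dense in $\prod_v\P_1(k_v)$, the product being
over all places of $k$. The set $\O_k-\mathcal V$ is dense in $\prod_v\O_v$,
the product being over the finite places.
\end{corollary}

{\tt Heights}. Let $h$ be the absolute logarithmic Weil height, and let $N(T)$
count the points of $\P_1(k)-\mathcal V$ with $h\le T$. Theorem 1.6 of
\cite{CZ} gives $N(T)\gg_c T^c$ for every $c$. An elementary argument, which
uses only the statement of Theorem \ref{T.main}, shows that in fact almost all
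points are omitted.

\begin{theorem}\label{T.count}
Let $d=[k:\Q]$ and $\epsilon>0$. For $B,T\ge1$ we have
\begin{align*}
\#\{t\in\mathcal V\cap\Z:\ |t|\le B\}&\ll B^{\epsilon},\\
\#\{t\in\mathcal V:\ h(t)\le T\}&\ll e^{(d+\epsilon)T},
\end{align*}
with constants depending on $k,\mathcal V,\epsilon$. Hence
$N(T)\sim c_k\,e^{2dT}$, where $c_k>0$ is Schanuel's constant for $\P_1(k)$.
\end{theorem}

For abelian surfaces, stronger bounds are derived in \cite[\S3]{CZ} from
Vojta's conjecture for their blow-ups; on that case of the conjecture see the
recent preprint \cite{Blow}. Theorem \ref{T.count} holds in every dimension and
needs no lower bound for $h(f(x))$.

\subsection{Earlier work, and an overview of the proof}

Theorem \ref{T.main} is an analogue of Hilbert's Irreducibility Theorem for
fibres of positive dimension. A weaker special case goes back to
\cite[Thm.~3.47]{CZbook}, as is reported in \cite{CZ}. For fibres all of whose
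subvarieties are of general type, {\sc Bresciani} \cite{Br} obtained an analogue
conditional on the Bombieri--Lang conjecture.

The proofs in \cite{CZ} rest on the former Mordell--Lang conjecture, proved by
{\sc Faltings} \cite{F} for abelian varieties and by {\sc Vojta} \cite{V} for
semiabelian ones. Our proof rests on it too, and on no other Diophantine result.

\begin{FV}
Let $G/k$ be a semiabelian variety, $Y\subset G$ a Zariski-closed subset and
$\Lambda\subset G(k)$ a finitely generated subgroup. Then $Y\cap\Lambda$ is a
finite union of cosets of subgroups of $\Lambda$.
\end{FV}

(The usual statement covers $Y\cap\Lambda$ by finitely many translates of
algebraic subgroups, each translate lying in $Y$. Intersecting them with
$\Lambda$ gives the weaker form above.) Applied to the fibres of $f$, this
theorem is compatible with each fibre meeting $\Gamma$, so a further argument is
needed. Three are given in \cite[\S4]{CZ}.

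\smallskip

$\bullet$ The first constructs an elliptic curve $E$ of positive rank with no
non-constant morphism to $X$, by means of modular equations, quadratic twists
and Poincar\'e reducibility. It then classifies the algebraic subgroups of
$X\times E$. This produces omitted values in $k$.

\smallskip

$\bullet$ The second produces integers. It replaces $E$ by a non-split torus,
which is chosen according to the toric part of $X$ and has infinitely many
integral points by the theory of Pell's equation.

\smallskip

$\bullet$ The third, which is only outlined, is the closest to ours. It uses
$X\times\Gm$ and the powers of a large prime $p$, and {\it we take this choice
from there}. Its key step is an assertion about the points $(x,p)$, with $x$ an
$S$-integral point, on algebraic subgroups of $X\times\Gm$. The subgroups which
occur depend on $p$, so they have to be controlled uniformly. One would show,
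for instance, that the relevant ones are graphs of characters of algebraic
subgroups of $X$, and that all these characters take $S$-unit values at points
of $\Gamma$, for one and the same $S$.

\medskip

{\tt The present argument}. We never examine an algebraic subgroup. We use only
that a coset containing two points contains the arithmetic progression through
them. Along such a progression in $\Gamma\times p^{\Z}$, the first coordinate
returns $p$-adically to its starting point $x$, while the second tends to $0$.
So $f(x)$ would be both a power of $p$ and zero.

The return to the starting point is the classical periodicity modulo prime
powers, familiar from {\sc Skolem}'s method. The proof of Theorem \ref{T.count}
borrows a standard device of sum-product theory (see \cite{BKT} and
\cite[\S2.8]{TV}).

Theorem \ref{T.main} is proved in full in \S\ref{S.proofs}. Heights are treated
in \S\ref{S.heights}, and \S\ref{S.examples} contains some examples.

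\section{Proofs of main results}\label{S.proofs}

We begin with the periodicity just mentioned, which is well known.

\begin{lemma}\label{L.return}
There is a finite set $S$ of places of $k$, containing the archimedean ones,
such that for all $v\notin S$ and all $z\in\Gamma$ we have $j!\,z\to0$ in
$X(k_v)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Only finitely many denominators occur in the equations of $X$, in its group
operations and in a finite set of generators of $\Gamma$. So, for a suitable
$S$, the group $X$ extends to a separated group scheme $\mathcal X$ of finite
type over the ring $\O_S$ of $S$-integers, with $\Gamma\subset\mathcal X(\O_S)$.
Let $\mathfrak p$ be the prime ideal of a place $v\notin S$. For each $r\ge1$
the group $\mathcal X(\O_S/\mathfrak p^r)$ is finite. Hence $j!\,z$ is congruent
to the origin modulo $\mathfrak p^r$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.powers}]
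Take $S$ as in the lemma. Replacing $q$ by $q^{-1}$ if necessary, we have
$|q|_v<1$ for some $v\notin S$.

Let $Z\subset X\times\P_1$ be the Zariski closure of the graph of $f$. Over the
domain of $f$ the graph is already closed, so
\begin{equation}\label{E.graph}
\text{if $f$ is defined at $x$ and $(x,t)\in Z$, then $t=f(x)$.}
\end{equation}
Apply the Theorem of Faltings--Vojta with $G=X\times\Gm$, $Y=Z\cap G$ and
$\Lambda=\Gamma\times q^{\Z}\cong\Gamma\times\Z$. It shows that
$$
\{(x,n)\in\Gamma\times\Z:\ (x,q^n)\in Z\}
$$
is a finite union of cosets of subgroups of $\Gamma\times\Z$.

Suppose that $q^n\in f(\Gamma)$ for infinitely many $n$. Then one of these
cosets contains two pairs $(x,n)$ and $(x+z,n+l)$ such that $l>0$, the map $f$
is defined at $x$, and $f(x)=q^n$. This coset is stable under translation by
$(z,l)$. Therefore
$$
(x+j!\,z,\ q^{\,n+j!\,l})\in Z\qquad\text{for all } j\ge1.
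$$
By the lemma, these points converge $v$-adically to $(x,0)$. Since $Z(k_v)$ is
closed in $X(k_v)\times\P_1(k_v)$, we get $(x,0)\in Z$. Now \eqref{E.graph}
gives $0=f(x)=q^n$, which is absurd.
\end{proof}

Note that $f$ need not be defined at the points $x+j!\,z$, since
\eqref{E.graph} is used only at $x$.

\begin{proof}[Proof of Theorem \ref{T.main}]
Let $S$ be the union of the sets which Theorem \ref{T.powers} attaches to the
pairs $(X_i,\Gamma_i)$, and let $p$ be a prime number lying below no place of
$S$. Each $f_i(\Gamma_i)$ contains only finitely many powers of $p$. So
$p^n\notin\mathcal V$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.approx}]
Keep the same $S$. Let $W$ be a finite set of places, enlarged so that
$W\not\subset S$. By the approximation theorem for absolute values, $k$ is dense
in $\prod_{w\in W}\P_1(k_w)$. It thus suffices to approximate a given $a\in k$,
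and we can choose $q\in k^*$ with $|q|_w<1$ for all $w\in W$. Then $a+q^n\to a$
at each $w\in W$. As $q$ is not an $S$-unit, Theorem \ref{T.powers} applied to
the maps $f_i-a$ gives $a+q^n\notin\mathcal V$ for all large $n$.

For the second assertion, $W$ consists of finite places, and $\O_k$ is dense in
$\prod_{w\in W}\O_w$ by the Chinese remainder theorem. We argue in the same way,
with $a\in\O_k$ and with $q$ the product of the prime numbers below $W$.
\end{proof}

\section{Values of bounded height}\label{S.heights}

Call a set $A\subset k$ {\it admissible} if $A\subset f(\Gamma)$ for some
$X,f,\Gamma$ as in the Introduction. The idea is that Theorem \ref{T.main}
allows us to square the number of elements of an admissible set, while
multiplying their size only by a constant.

\begin{lemma}\label{L.square}
If $A$ is admissible, there is an integer $q$ such that the map
$(a,b)\mapsto a+qb$ is injective on $A\times A$. Its image $A+qA$ is admissible.
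\end{lemma}

\begin{proof}
We may assume that $A$ has at least two elements. Then $A\subset f(\Gamma)$ for
a non-constant rational function $f$. Apply Theorem \ref{T.main} to $X^4$,
$\Gamma^4$ and the rational function
$$
\frac{f(x_1)-f(x_2)}{f(x_3)-f(x_4)}.
$$
We obtain an integer $q$ which is not of the form $(a-a')/(b'-b)$ with
$a,a',b,b'\in A$ and $b\ne b'$. So $a+qb=a'+qb'$ forces $b=b'$, and then $a=a'$.
Finally, $A+qA$ consists of values of $f(x_1)+qf(x_2)$ on $\Gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.count}]
It is enough to prove the two bounds with $\mathcal V$ replaced by an admissible
set $A$. For $B\ge1$, let $\O_k(B)$ be the set of integers of $k$ all of whose
conjugates have absolute value at most $B$. It has $O(B^d)$ elements, because
$\O_k$ is a lattice in $k\otimes_{\Q}\mathbb R$. Put
$$
M(A,B)=\max_{\beta\in k^*}\ \#\{a\in A:\ \beta a\in\O_k(B)\}.
$$
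If $\beta a$ and $\beta b$ lie in $\O_k(B)$ and $q\in\Z$, then $\beta(a+qb)$
lies in $\O_k((1+|q|)B)$. So, with $q$ as in Lemma \ref{L.square},
$$
M(A,B)^2\le M\bigl(A+qA,\,(1+|q|)B\bigr).
$$
Here $q$ does not depend on $B$. Hence, if the estimate $M(A,B)\ll_A B^\theta$
holds for all admissible sets, then so does $M(A,B)\ll_A B^{\theta/2}$. Starting
from the trivial exponent $\theta=d$, we find
\begin{equation}\label{E.M}
M(A,B)\ll_{A,\epsilon}B^\epsilon .
\end{equation}
The choice $\beta=1$ gives the first bound.

For the second, recall that each $a\in k$ with $h(a)\le T$ can be written as
$\gamma/\beta$ with $\beta,\gamma\in\O_k(Ce^T)$, where $C\ge1$ depends only on
$k$. Indeed, we may choose $\beta,\gamma\in\O_k$ so that the ideal
$\mathfrak a=(\beta,\gamma)$ belongs to a fixed finite set of representatives of
the ideal classes. Then
$$
\prod_{\sigma:k\to\C}\max(|\sigma\beta|,|\sigma\gamma|)
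=\mathrm N(\mathfrak a)\,e^{d\,h(a)}\ll e^{dT}.
$$
By Dirichlet's unit theorem, after multiplying $\beta$ and $\gamma$ by a common
unit, the $d$ factors on the left have bounded ratios. Each of them is then
$\ll e^T$.

There are $O(e^{dT})$ possibilities for $\beta$, and by \eqref{E.M} each one
accounts for $O(e^{\epsilon T})$ elements of $A$. This proves the second bound.

Finally, {\sc Schanuel}'s theorem \cite{Sch} states that the number of points of
$\P_1(k)$ with $h\le T$ is asymptotic to $c_k\,e^{2dT}$. Taking $\epsilon<d$, we
obtain the formula for $N(T)$.
\end{proof}

\section{Examples}\label{S.examples}

\begin{example}\label{Ex.abelian} {\bf Abelian varieties}.
If $X$ is an abelian variety, then $X(k_v)$ is compact for {\it every} place
$v$. Given $z\in X(k)$, some subsequence of $z,2z,3z,\ldots$ converges. Taking
differences, we find integers $j\to+\infty$ with $jz\to0$, and these can replace
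the factorials in the proof of Theorem \ref{T.powers}. By Kronecker's theorem,
the conclusion therefore holds for every $q\in k^*$ which is not a root of
unity.

For instance, on an elliptic curve over $\Q$ in Weierstrass form, {\it only
finitely many powers of $2$ are sums $x(P)+x(Q)$ with $P,Q$ rational points}
(compare \cite[Ex.~1.4]{CZ}).
\end{example}

\begin{example} {\bf Fibonacci numbers}.
Let $F_n=(\phi^n-\psi^n)/\sqrt5$, where $\phi,\psi=(1\pm\sqrt5)/2$, and enlarge
$k$ so that $\sqrt5\in k$. {\it If $X$ is an abelian variety, then $f(X(k))$
contains only finitely many $F_n$}. To see this, apply the Theorem of
Faltings--Vojta to the group $X(k)\times(\phi,\psi)^{\Z}$ and the closed set
$$
\{(x,u,w)\in X\times\Gm^2:\ (x,(u-w)/\sqrt5)\in Z\}.
$$
If the claim failed, we would find as before $x,z\in X(k)$ and $l>0$ with
$f(x)=F_n$ and $(x+jz,F_{n+jl})\in Z$ for all $j$. At an archimedean place, the
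limit of Example \ref{Ex.abelian} gives $f(x)=\infty$, a contradiction.

The second part of \cite[Thm.~1.2]{CZ} asserts that either finitely many or all
but finitely many Fibonacci numbers are attained. This alternative does not
extend to arbitrary pairs $(X,\Gamma)$: on $\Gamma=\phi^{2\Z}\subset\Gm(k)$, the
function $(u-u^{-1})/\sqrt5$ takes exactly the values $\pm F_{2n}$.
\end{example}

\begin{example} {\bf Absence of local obstructions}.
One cannot prove Theorem \ref{T.main} by imposing congruences or sign conditions
on the value. Let $E/\Q$ be an elliptic curve with a rational point $P$ of
infinite order, and let $\tau\in\Q(E)$ be a local parameter at the origin.
Consider $f(x,y)=\tau(x)/\tau(y)$ on $E^2$.

Given a finite set $W$ of places, the compactness of $\prod_{w\in W}E(\Q_w)$
provides integers $j\to+\infty$ with $jP\to0$ at all $w\in W$. For an integer
$a$ we have $\tau(ax)=a\tau(x)+O(\tau(x)^2)$ near the origin. So, for non-zero
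integers $a,b$, the values $f(ajP,bjP)$ tend to $a/b$ at all $w\in W$. Thus
$f(E(\Q)^2)$ is dense in $\prod_v\P_1(\Q_v)$, although by Theorem \ref{T.count}
it has density zero.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKT} J. Bourgain, N. Katz, T. Tao, A sum-product estimate in finite
fields, and applications, {\it Geom. Funct. Anal.} {\bf 14} (2004), 27--57.

\bibitem{Br} G. Bresciani, A higher dimensional Hilbert irreducibility theorem,
arXiv:2101.01090.

\bibitem{CZbook} P. Corvaja, U. Zannier, {\it Applications of Diophantine
Approximation to Integral Points and Transcendence}, Cambridge Tracts in
Mathematics 212, Cambridge University Press, 2018.

\bibitem{CZ} P. Corvaja, U. Zannier, Rational and integral values of rational
functions at rational points (with an appendix by D. Masser), arXiv:2608.28255.

\bibitem{F} G. Faltings, The general case of S. Lang's conjecture, in {\it
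Barsotti Symposium in Algebraic Geometry}, Perspect. Math. 15, Academic Press,
1994, 175--182.

\bibitem{Sch} S. Schanuel, Heights in number fields, {\it Bull. Soc. Math.
France} {\bf 107} (1979), 433--449.

\bibitem{TV} T. Tao, V. Vu, {\it Additive Combinatorics}, Cambridge Studies in
Advanced Mathematics 105, Cambridge University Press, 2006.

\bibitem{V} P. Vojta, Integral points on subvarieties of semiabelian varieties,
I, {\it Invent. Math.} {\bf 126} (1996), 133--181.

\bibitem{Blow} {\it A classical proof of Vojta's conjecture for blowups of
abelian surfaces and Silverman's GCD conjecture for elliptic divisibility
sequences}, preprint, arXiv:2612.27652.

\end{thebibliography}

\end{document}
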